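# A short proof of the explicit error term in the elliptic asymptotics of Painlevé I

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitaev described the general solution of $y''=6y^2+x$ near infinity by a Weierstrass function, with an error $O(z^{-\delta})$ in the Boutroux variable $z$. Shimomura improved this to $O(z^{-1})$ and gave an integral formula for the error with remainder $O(z^{-1-\delta})$. We prove his theorem using three polynomial identities and integration by parts, with no iteration and no theta-function calculations. The same proof gives the remainder $O(z^{-2})$ and the bound $O(z^{-1})$ for the error in the Hamiltonian correction function, as he conjectured. We then evaluate the error term in closed form.

## 1. Known results and what is new

### 1.1. Setting

Fix $|\phi|<\pi/5$ and put $\kappa=e^{i\phi}$. Let $A=A_\phi$ be the unique number for which all periods of $w\,d\lambda$ on the curve $w^2=4\lambda^3+2\kappa\lambda+A$ are purely imaginary [6]. This curve is nonsingular, that is,
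$$D:=8\kappa^3+27A^2\neq0 .$$
Let $\mathbf a,\mathbf b$ be the basic cycles of [7, §1]. Let $\omega_{\mathbf a},\omega_{\mathbf b}$ be the corresponding periods of $d\lambda/w$, and $\Lambda$ the lattice they span. Put $\tau=\omega_{\mathbf b}/\omega_{\mathbf a}$, $J_{\mathbf a}=\int_{\mathbf a}w\,d\lambda$ and $\vartheta(\xi)=\sum_{n\in\mathbb Z} e^{\pi i\tau n^2+2\pi i n\xi}$.

Let $y$ solve $y_{xx}=6y^2+x$. Assume that its Stokes multipliers, normalised as in [6, 7], satisfy $s_1s_4\ne0$. Define $z$, $v(z)$ and $b(z)$ by
$$z=\tfrac45\kappa\,(x/\kappa)^{5/4},\qquad y=(x/\kappa)^{1/2}v,\qquad y_x^2-4y^3-2xy=(x/\kappa)^{3/2}\Big(A+\frac bz\Big).$$
The last definition and the identity $(y_x^2-4y^3-2xy)_x=-2y$ become
$$\Big(v'+\frac{2v}{5z}\Big)^2=4v^3+2\kappa v+A+\frac bz,\qquad b'=-\frac25(4\kappa v+3A)-\frac b{5z}. \tag{1}$$

Kitaev's approximations to $v$ and $b$ are
$$p(z)=\wp(z-t_0;\,g_2=-2\kappa,\ g_3=-A),$$
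$$\beta(z)=\frac{8\kappa}{5\omega_{\mathbf a}}\Big(\beta_0-\frac{5J_{\mathbf a}}{4\kappa}(z-t_0)+\frac{\vartheta'}{\vartheta}\Big(\frac{z-t_0}{\omega_{\mathbf a}}+\frac{1+\tau}2\Big)\Big),$$
where
$$t_0=\frac1{2\pi i}\Big(\omega_{\mathbf a}\ln(is_1)+\omega_{\mathbf b}\ln\frac{s_4}{s_1}\Big),\qquad \beta_0=\ln\frac{s_1}{s_4}-\frac{5J_{\mathbf a}t_0}{4\kappa}+\pi i .$$

For $c,\varepsilon>0$ and sufficiently large $t_\infty$, consider the "cheese-like" strips
$$S=\{z:\ \operatorname{Re}(z/\kappa)\ge t_\infty,\ |\operatorname{Im}(z/\kappa)|\le c,\ \operatorname{dist}(z,t_0+\Lambda)\ge\varepsilon\},$$
$$\check S=\{z\in S:\ \operatorname{dist}(z,t_0+\tfrac12\Lambda)\ge\varepsilon\}.$$
Thus $S$ avoids the poles of $p$, and $\check S$ also avoids the zeros of $p'$. Decreasing $\varepsilon$ enlarges both sets, so we assume that $\varepsilon<c$ and that the removed discs have disjoint closures. All estimates are uniform as $z\to\infty$, with constants depending on $y,\phi,c,\varepsilon$.

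**Kitaev's theorem** ([6, Theorems 2 and 4], restated as Theorems A and B in [7]; see also [5]). *For all $c,\varepsilon>0$ there is a $\delta>0$ such that, in $S$, the function $b$ is bounded, $v-p=O(z^{-\delta})$ and $b-\beta=O(z^{-\delta})$.*

This is the starting point of [7], and it is ours too. We need only its qualitative content:
$$\text{in every }S,\qquad \beta=O(1),\qquad v-p\to0,\qquad b-\beta\to0 . \tag{2}$$

The pair $(p,\beta)$ solves the limiting form of (1):
$$p'^2=P:=4p^3+2\kappa p+A,\qquad \beta'=-\tfrac25(4\kappa p+3A). \tag{3}$$
The second equation is [6, Proposition 6]. It also follows from (1), (2) and Cauchy's estimate, since the difference of its two sides is an elliptic function tending to $0$ in every $S$. Throughout, $P$ is regarded as a function of $z$.

**The phase error.** Modulo $\Lambda$, the set $\check S$ lies in a compact set on which $p'\neq0,\infty$. By (2) and the inverse function theorem, there is a unique small holomorphic function $h$ on $\check S$ with
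$$v(z)=p(z+h(z)),$$
and $h\to0$. The same holds in a wider strip with smaller holes, so Cauchy's estimate gives $h'\to0$.

**Paths.** As in [7], integrals $\int_\infty^z$ are taken in the *cut strip*. This is $\check S$ cut from each hole to the nearer edge, perpendicularly to the axis and skirting other holes. From $z$ one reaches the axis by a path of bounded length, and then follows the axis with bounded detours around the holes. Hence
$$\int_z^\infty|\zeta|^{-n}\,|d\zeta|=O(|z|^{1-n})\qquad(n=2,3). \tag{4}$$
We use no other property of the cuts. Estimates for single-valued functions extend to the cuts by continuity.

### 1.2. Results

Following [7], put
$$F=\frac{\beta}{2P}-\frac{2p}{5p'},\qquad G=\frac{\beta^2}{8P^2},\qquad K=2(4\kappa p+3A)F-\beta,\qquad \mathcal I(z)=\int_\infty^z\frac{d\zeta}{P\,\zeta}.$$

**Theorem 1.**

(a) *In $S$, we have $v-p=O(z^{-1})$ and $b-\beta=O(z^{-1})$.*

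(b) *In the cut strip, $\mathcal I$ and the three integrals below converge and are $O(z^{-1})$, and*
$$h(z)=\int_\infty^zF\,\frac{d\zeta}\zeta-\int_\infty^z(F^2+G)\frac{d\zeta}{\zeta^2}-\frac1{10}\int_\infty^zK\,\mathcal I\,\frac{d\zeta}\zeta+O(z^{-2}). \tag{5}$$

The best previous result that I know of is Shimomura's [7, Theorems 2.1 and 2.2]. It consists of the first estimate in (a), and of (b) with remainder $O(z^{-1-\delta})$. The second estimate in (a), and with it the remainder $O(z^{-2})$, is conjectured in [7, §6]. He proved the analogous bounds for Painlevé V in [8].

The main contribution here is the proof, given in §§2–3. The argument in [7] uses a Taylor expansion of order about $3/\delta$ to derive coupled integral equations for $h$ and $b-\beta$. It then improves the exponent in about $1/\delta$ rounds, and it relies on five lemmas about primitives built from theta functions and logarithms.

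Two observations remove all of these steps.

* If $b$ is compared with $\beta(z+h)$ rather than $\beta(z)$, the difference can be estimated first, with no rate of decay for $h$.
* The functions $1/P$, $F$ and $K$ are derivatives of explicit polynomials in $p$, $1/p'$ and $\beta$.

The same identities evaluate the right side of (5). This supplement is proved in §4 and is not needed for Theorem 1. Put
$$Q=12\kappa p^2-9Ap+4\kappa^2 .$$

**Theorem 2.** *In $\check S$,*
$$h=-\frac1{Dz}\Big(\frac{15}8\beta^2+\frac{\beta Q}{p'}+\frac{24}5\kappa^2p-\frac{18}5\kappa A\Big)+O(z^{-2}), \tag{6}$$
*and in $S$,*
$$v=p-\frac1{Dz}\Big[\beta Q+\Big(\frac{15}8\beta^2+\frac{24}5\kappa^2p-\frac{18}5\kappa A\Big)p'\Big]+O(z^{-2}). \tag{7}$$

Since $\beta$ is affine in $\beta_0$ with slope $8\kappa/(5\omega_{\mathbf a})$, formula (6) gives
$$zh=-\frac{24\kappa^2}{5\omega_{\mathbf a}^2D}\,\beta_0^2+h_1(z)\beta_0+h_2(z)+O(z^{-1}),$$
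with explicit bounded $h_1,h_2$ not involving $\beta_0$. This is [7, Corollary 2.3], with $O(z^{-1})$ in place of $O(z^{-\delta})$.

**Credit for the methods.** The system (1), the use of $h$ and the maximum principle step are as in [7]. Our choice of unknowns is the classical variation of constants, in the spirit of the averaging arguments in [1, 2, 4]. The identities of §2 are instances of Hermite's reduction of elliptic integrals. A formal expansion of the tau-function to all orders is due to Iwaki [3]. The point of Theorem 2 is the explicit formula with a proved remainder.

## 2. Three primitives

Put
$$r=\frac{2p}{5p'},\qquad R=\frac Q{p'},\qquad k=\frac{24}5\kappa^2,$$
so that $F=\beta/(2P)-r$ and $K=-5\beta'F-\beta$. With $p''=6p^2+\kappa$, expanding verifies three identities between polynomials in $p$:
$$\begin{aligned}
p\,p''&=\tfrac32P-\tfrac12(4\kappa p+3A),\\
Q\,p''&=\big(18\kappa p-\tfrac{27}2A\big)P+\tfrac12D,\\
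(4\kappa p+3A)\,Q&=12\kappa^2P-Dp .
\end{aligned} \tag{8}$$
We have $r'=\frac25(1-pp''/P)$ and $R'=24\kappa p-9A-Qp''/P$. So, by (3), the identities (8) say that
$$r'=-\frac15-\frac{\beta'}{2P},\qquad R'=-\frac{15}4\beta'-\frac D{2P},\qquad \beta'R=Dr-kp'. \tag{9}$$

Define
$$U=-\frac2D\Big(R+\frac{15}4\beta\Big),\qquad V=-\frac1D\Big(\frac{15}8\beta^2+\beta R+kp\Big).$$
Then
$$\frac1P=U',\qquad F=V',\qquad K=5(r\beta)' . \tag{10}$$
The first formula restates the second identity in (9). The other two follow from
$$-DV'=\beta\big(\tfrac{15}4\beta'+R'\big)+(\beta'R+kp')=-\frac{D\beta}{2P}+Dr,$$
$$(r\beta)'=-\frac\beta5-\frac{\beta\beta'}{2P}+r\beta'=-\frac\beta5-\beta'F .$$

All these functions belong to the ring $\mathcal R=\mathbb C[p,p',1/p',\beta]$. By (3), this ring is closed under differentiation. By (2), its elements are bounded in every $\check S$. Using a slightly larger strip, we obtain
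$$g(z+h)-g(z)=O(h)\qquad(g\in\mathcal R). \tag{11}$$

## 3. Proof of Theorem 1

Let $g$ be holomorphic and $O(z^{-m})$ in $\check S$, where $m=0$ or $1$. Integration by parts and (4) give
$$\int_\infty^z g'(\zeta)\,\frac{d\zeta}\zeta=\frac{g(z)}z+\int_\infty^zg(\zeta)\frac{d\zeta}{\zeta^2}=O(z^{-m-1}), \tag{12}$$
including the convergence of the left side.

Taking $g=U$ and $g=V$ shows that $\mathcal I$ and the first integral in (5) converge and are $O(z^{-1})$. The other two integrands in (5) are then $O(\zeta^{-2})$, so the same holds for their integrals.

**Step 1: the equations.** Put
$$u=z+h(z),\qquad \eta=b-\beta(u).$$
Then $v=p(u)$, and $\eta\to0$ by (2) and (11). Below, a function written without an argument is evaluated at $z$.

Dividing the first equation of (1) by $P(u)$ gives
$$\Big(u'+\frac{r(u)}z\Big)^2=1+\frac b{zP(u)} .$$
Since $u'\to1$, we must take the principal square root. Thus
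$$h'=\frac1z\Big(\frac b{2P(u)}-r(u)\Big)-\frac{b^2}{8P(u)^2z^2}+O(z^{-3}). \tag{13}$$
In particular $u'=1+O(z^{-1})$. The second equation of (1) reads $b'=\beta'(u)-b/(5z)$, so
$$\eta'=-\beta'(u)h'-\frac b{5z}.$$

**Step 2: the bounds.** Substitute (13) into the last equation and use the first identity in (9):
$$z\eta'=r'(u)\,b+r(u)\,\beta'(u)+O(z^{-1})=\frac d{dz}\big[r(u)\,b\big]+O(z^{-1}). \tag{14}$$
Divide by $z$ and integrate from $\infty$. Since $r(u)b$ is bounded and $\eta\to0$, (12) and (4) give
$$\eta=O(z^{-1}).$$

The bracket in (13) equals $F(u)+\eta/(2P(u))$. Therefore
$$zh'=F(u)+O(z^{-1})=\frac d{dz}\big[V(u)\big]+O(z^{-1}).$$
Since $V(u)$ is bounded and $h\to0$, the same argument gives
$$h=O(z^{-1}).$$

By (11), both $v-p=p(u)-p$ and $b-\beta=\eta+\beta(u)-\beta$ are $O(z^{-1})$ in every $\check S$. These two functions are meromorphic, and by (2) they have no poles in the distant discs around the zeros of $p'$. The maximum principle extends the bounds into those discs; for discs meeting an edge, use a wider strip. This proves (a).

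**Step 3: the formula.** We now know that replacing $u$ by $z$, or $b$ by $\beta$, in any of the coefficients above costs $O(z^{-1})$. So (13), (14) and (10) give
$$h'=\frac Fz+O(z^{-2}),\qquad \eta'=\frac K{5z}+O(z^{-2}).$$
Put $E=V(u)-V$, which is $O(z^{-1})$ by (11). From $E'=F(u)(1+h')-F$ we get
$$F(u)=F+E'-\frac{F^2}z+O(z^{-2}).$$
As $\mathcal I'=1/(zP)$, equation (13) becomes
$$h'=\frac Fz-\frac{F^2+G}{z^2}+\frac12\,\eta\,\mathcal I'+\frac{E'}z+O(z^{-3}).$$
Integrate from $\infty$. The last two terms contribute $O(z^{-2})$, by (12) with $m=1$ and by (4). The third term contributes
$$\frac12\eta\,\mathcal I-\frac12\int_\infty^z\eta'\,\mathcal I\,d\zeta=-\frac1{10}\int_\infty^zK\,\mathcal I\,\frac{d\zeta}\zeta+O(z^{-2}).$$
This proves (5). $\qquad\blacksquare$

**Remark.** It matters that $F$ is kept whole. Its summands $\beta/(2P)$ and $-r$ have residues at the zeros of $p'$, and these cancel because $F=V'$. In the arXiv version of [7] the two summands are estimated separately (Lemmas 5.4 and 5.5), but the separate integrals need not converge.

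For example, take $\phi=0$ and $t_0=0$. Then $A>0$ by [6], and $4\lambda^3+2\lambda+A$ has a single real root $\lambda_*\ne0$. The path of integration passes below all the real holes. Since $r$ is odd about the real half-period, its integral over each real period is $\pi i$ times its residue there. That residue is $2\lambda_*/(5(6\lambda_*^2+1))\neq0$, so $\int^\infty r\,d\zeta/\zeta$ diverges. The identity $F=V'$ therefore also repairs this step of [7].

## 4. Proof of Theorem 2

Integrate the first and third integrals in (5) by parts, using $F=V'$, $K=5(r\beta)'$, $\mathcal I'=1/(zP)$ and $\mathcal I=O(z^{-1})$. This gives
$$h=\frac Vz+\int_\infty^zM\,\frac{d\zeta}{\zeta^2}+O(z^{-2}), \tag{15}$$
where
$$M=V-F^2-G+\frac{r\beta}{2P}=V-\frac{3\beta^2}{8P^2}+\frac{3r\beta}{2P}-r^2 .$$
Write $f\equiv g$ if $f-g=W'$ for some $W\in\mathcal R$. For such $W$, integration by parts gives $\int_\infty^zW'\zeta^{-2}d\zeta=O(z^{-2})$. So (6) follows from (15) once we show that
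$$DM\equiv-\tfrac{18}5\kappa A. \tag{16}$$

Put $T=R/P+\frac{75}2r$. Since $(R/P)'=R'/P-2Qp''/P^2$, the identities (8) and (9) give
$$T'=-\frac{15}2+\frac{54A}P-\frac{3D}{2P^2},\qquad r\beta'R=Dr^2-\frac25kp,$$
and
$$\frac12\beta'T-(rR)'=\frac{3Dr}{2P}+\frac R5+\Big(\frac{45}2r\beta'-\frac k{p'}\Big)=\frac{3Dr}{2P}-R-54Ar .$$
In the last step, the bracket equals $-\frac65(Q+18Ap)/p'$.

Set $N=\beta^2/(2P)-2r\beta$. The product rule, with these formulas and (9), yields
$$\big(\tfrac14\beta^2T-\beta rR\big)'=DM+27AN+\tfrac75kp, \tag{17}$$
$$\big(\tfrac54\beta^3+\beta^2R+2k\beta p\big)'=-DN+2kp\beta' . \tag{18}$$

From $\beta'\equiv0$ and $p''\equiv0$ we get $p\equiv-3A/(4\kappa)$ and $p^2\equiv-\kappa/6$. Hence
$$p\beta'=-\tfrac25(4\kappa p^2+3Ap)\equiv\frac D{30\kappa}.$$
Now (18) gives $N\equiv8\kappa/25$, and (17) gives
$$DM\equiv-\tfrac{216}{25}\kappa A+\tfrac{126}{25}\kappa A=-\tfrac{18}5\kappa A .$$
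This proves (16), and so (6).

Finally, $v=p+p'h+O(h^2)$ gives (7) in $\check S$. The explicit terms in (7) are holomorphic at the zeros of $p'$, so the maximum principle extends (7) to $S$, as in Step 2. $\qquad\blacksquare$
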